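\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rS}{\mathrm{S}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ini}{in}

\title[An elementary proof of the tropical bound]{An elementary proof of the integral tropical bound for the Bieri--Neumann--Strebel--Renz invariants}
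\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Liu showed that the Bieri--Neumann--Strebel--Renz (BNSR) invariants of a finite CW complex avoid the tropical varieties of its integral homology jump ideals, and that these varieties are rational polyhedral. Their proof rests on Novikov homology and on the valuation theory of Bieri, Groves and Strebel. We prove the whole theorem directly from the definitions, using neither. The bound comes from the determinant of an endomorphism built from a chain homotopy. Polyhedrality comes from an ascending chain argument, valid over every commutative Noetherian ring.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The invariant of Bieri, Neumann and Strebel \cite{BNS} grew out of work on metabelian groups \cite{BS80,BS81}. Its higher analogues are due to Bieri and Renz \cite{BR88} for groups, and to Farber, Geoghegan and Sch\"utz \cite{FGS} for spaces. These BNSR invariants single out the directions in which a space satisfies a given finiteness condition.

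Since they are rarely known exactly, one looks for computable sets that contain them. Papadima and Suciu \cite{PS10} obtained such sets from the homology jump loci, and Suciu \cite{Suc21} sharpened their result by tropicalizing the complex jump loci. Liu and Liu \cite{LL} then obtained a still better bound by tropicalizing the jump ideals over $\Z$. A version twisted by a linear representation has recently been given by Liu and Suciu \cite{LS}.

All of these arguments pass through Novikov homology and valued fields, although the theorem of Liu and Liu can be stated without either. The purpose of this paper is to prove it without either.

\subsection{Main results}
Throughout, $X$ is a connected finite CW complex with $b_1(X)>0$. We write $G=\pi_1(X)$ and $H=H_1(X;\Z)$, and we identify $\Hom(G;\R)$ with $\Hom(H;\R)$. The sphere of rays in this vector space is $\rS(G)$. For a subset $Z\subseteq\Hom(H;\R)$, the set of rays through nonzero points of $Z$ is $\rS(Z)$, and $\rS(Z)^c$ is its complement in the sphere. A ray is \emph{rational} if it is spanned by a character with infinite cyclic image.

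The tropical variety $\Trop_R(I)$ of an ideal $I\subseteq RH$, the BNSR invariant $\Sigma^k(X;\Z)$ and the jump ideal $\cJ^{\leqslant k}(X;R)\subseteq RH$ are recalled in Definitions \ref{def:trop}, \ref{def:sigma} and \ref{def:jump}. They are the objects used in \cite{LL}.

\begin{theorem}[{Liu--Liu \cite[Theorem 1.1]{LL}}]\label{thm:main}
For every $k\geqslant 0$ and every field $\kk$,
\begin{equation}\label{eq:main}
\Sigma^k(X;\Z)\subseteq \rS\big(\Trop_\Z(\cJ^{\leqslant k}(X;\Z))\big)^c\subseteq \rS\big(\Trop_\kk(\cJ^{\leqslant k}(X;\kk))\big)^c .
\end{equation}
Each of the two tropical varieties is a finite union of closed convex rational polyhedral cones. Its image in $\rS(G)$ is therefore a finite union of rationally defined convex polyhedra, and the rational points are dense in this image.
\end{theorem}

The proof has two independent parts.

For the inclusions, we exhibit an element of the jump ideal with initial form $1$. If $\chi\in\Sigma^k(X;\Z)$, then in degrees at most $k$ there is a homotopy $s$ such that $\partial s+s\partial$ is the identity plus terms of positive $\chi$-degree. After abelianization, the determinant of this map has initial form $1$, and it lies in the jump ideal by the Cauchy--Binet formula.

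For polyhedrality, we find finitely many elements of an ideal whose initial forms generate the initial ideal for all $\chi$ at once. The tropical variety is then a union of cells of a rational hyperplane arrangement.

\begin{remark}
No result on BNSR invariants, jump loci, Gr\"obner bases or tropical varieties is assumed. The only outside facts used are Hilbert's basis theorem, K\"onig's lemma (a finitely branching rooted tree with no infinite path is finite), the Cauchy--Binet formula and the long exact sequence of a mapping cone. Several of the ideas are classical, and their sources are given in Section \ref{sec:compare}.
\end{remark}

\subsection{Organization}
Section \ref{sec:trop} treats tropical varieties over a Noetherian ring and establishes their polyhedrality. In Section \ref{sec:proof} we construct the homotopy, prove Theorem \ref{thm:main}, and compare the argument with earlier work. Section \ref{sec:example} works out the determinants in an example.

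\section{Tropical varieties over rings}\label{sec:trop}

In this section $R$ is a nonzero commutative Noetherian ring, $H$ is any finitely generated abelian group, and $I$ is an ideal of $RH$.

\subsection{Initial ideals}
Let $\chi\in\Hom(H;\R)$ and $0\neq f=\sum a_hh\in RH$. Put
\[
\deg_\chi f=\min\{\chi(h)\mid a_h\neq0\},\qquad \ini_\chi f=\sum_{\chi(h)=\deg_\chi f}a_hh ,
\]
and put $\ini_\chi 0=0$. The \emph{initial ideal} $\ini_\chi(I)$ is generated by the $\ini_\chi f$ with $f\in I$.

\begin{definition}[{\cite[Section 1.6]{MS}, \cite[Section 3.2]{LL}}]\label{def:trop}
The \emph{tropical variety} of $I$ is
\[
\Trop_R(I)=\{\chi\in\Hom(H;\R)\mid \ini_\chi(I)\neq RH\}.
\]
\end{definition}

Let $\cS_\chi\subseteq RH$ be the set of elements of the form $1+\sum_{\chi(h)>0}a_hh$. It is closed under multiplication.

\begin{lemma}\label{lem:witness}
We have $\chi\notin\Trop_R(I)$ if and only if $I\cap\cS_\chi\neq\emptyset$. In particular, $\Trop_R(I)$ is closed.
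\end{lemma}

\begin{proof}
An element of $\cS_\chi$ has initial form $1$, which gives one implication. Conversely, suppose that $1\in\ini_\chi(I)$. Since $\ini_\chi(hf)=h\ini_\chi f$ for $h\in H$, we can write $1=\sum a_j\ini_\chi f_j$ with $a_j\in R$ and $0\neq f_j\in I$. Taking the part of $\chi$-degree zero, we may discard all $j$ with $\deg_\chi f_j\neq 0$. Then $\sum a_jf_j\in I\cap\cS_\chi$. Finally, for fixed $f$ the condition $f\in\cS_\chi$ is open in $\chi$.
\end{proof}

\subsection{Polyhedrality}

\begin{proposition}\label{prop:finite}
There are $f_1,\dots,f_q\in I$ such that
\[
\ini_\chi(I)=\langle\ini_\chi f_1,\dots,\ini_\chi f_q\rangle\qquad\text{for every }\chi\in\Hom(H;\R).
\]
\end{proposition}

\begin{proof}
Write $H=T\times\Z^n$ with $T$ finite. Every $\chi$ vanishes on $T$, so after replacing $R$ by the Noetherian ring $RT$ we may assume that $RH=R[x_1^{\pm1},\dots,x_n^{\pm1}]$. Let $A=R[x_0,\dots,x_n]$, and let $\pi\colon A\to RH$ be the map setting $x_0=1$. A \emph{relation} is a homogeneous polynomial $f\in A$ with $\pi(f)\in I$. A \emph{term} of a polynomial is one of its nonzero summands $am$, where $a\in R$ and $m$ is a monomial.

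Give a monomial $m$ the weight $\chi(\pi(m))$, and use these weights to define $\deg_\chi$ and $\ini_\chi$ on $A$. As $\pi$ is injective on the monomials of a given degree, it commutes with $\ini_\chi$ on homogeneous polynomials. Moreover, every element of $I$ has the form $h\pi(f)$ with $h\in H$ and $f$ a relation. It therefore suffices to find a finite set $\cF$ of relations such that
\begin{equation}\label{eq:goal}
\ini_\chi f\in\langle\ini_\chi g\mid g\in\cF\rangle\qquad\text{for all $\chi$ and all relations $f$.}
\end{equation}

\smallskip
\noindent\emph{Step 1: the set $\cF$.}
We build a tree whose vertices are finite sequences of terms, with the empty sequence as root. Consider a vertex $(\tau_1,\dots,\tau_r)$. If there is a nonzero relation with no term in the ideal $\langle\tau_1,\dots,\tau_r\rangle$, choose one such relation $g$, and give the vertex a child $(\tau_1,\dots,\tau_r,\tau)$ for each term $\tau$ of $g$. Otherwise the vertex is a leaf.

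The ideals $\langle\tau_1,\dots,\tau_r\rangle$ increase strictly along any path. Since $A$ is Noetherian, there is no infinite path, and by K\"onig's lemma the tree is finite. Let $\cF$ be the set of chosen relations.

\smallskip
\noindent\emph{Step 2: the leaf of $\chi$.}
Fix $\chi$. Order the monomials by weight, breaking ties lexicographically. This total order is preserved by multiplication. Starting from the root, always move to the child given by the term of $g$ with the least monomial. We arrive at a leaf $(\tau_1,\dots,\tau_r)$, where each $\tau_j$ is the least term of some $g_j\in\cF$. By the definition of a leaf,
\begin{equation}\label{eq:leaf}
\text{every nonzero relation has a term in }\langle\tau_1,\dots,\tau_r\rangle.
\end{equation}

\smallskip
\noindent\emph{Step 3: division.}
Let $f\neq0$ be a relation of degree $d$, and put $e=\deg_\chi f$. By \eqref{eq:leaf}, some term of $f$ can be written as
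\[
am=\sum_j a_jm_j\tau_j\qquad(a_j\in R),
\]
where $j$ runs over the indices for which the monomial of $\tau_j$ divides $m$, and $m_j$ is the quotient. Each $m_jg_j$ is a relation of degree $d$ with least monomial $m$. Hence subtracting $\sum a_jm_jg_j$ from $f$ removes $m$ and otherwise affects only monomials greater than $m$. The result is a relation of degree $d$ whose monomials still have weight at least $e$. If it is nonzero, we repeat the operation.

This process terminates. Indeed, list the monomials of degree $d$ as $\mu_1>\mu_2>\dots>\mu_N$. The sum of the numbers $2^i$, taken over the $\mu_i$ that occur in the current relation, drops at every step.

Thus $f$ is a finite sum of products $a'm'g_j$, with $a'\in R$, $m'$ a monomial and $\deg_\chi(m'g_j)\geqslant e$. The weight $e$ part of such a product is either $0$ or $a'm'\ini_\chi g_j$. Taking weight $e$ parts gives \eqref{eq:goal}.
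\end{proof}

\begin{corollary}\label{cor:poly}
The set $\Trop_R(I)$ is a finite union of closed convex rational polyhedral cones, none of which contains a line. The rational points are dense in $\rS(\Trop_R(I))$.
\end{corollary}

\begin{proof}
Take $f_1,\dots,f_q$ as in Proposition \ref{prop:finite}. Let $E\subseteq H$ be a finite generating set that contains $h'h^{-1}$ whenever $h$ and $h'$ occur in the same $f_j$. Partition $\Hom(H;\R)$ into finitely many cells according to the signs ($+$, $0$ or $-$) of $\chi$ on the elements of $E$. Each cell is a relatively open convex rational polyhedral cone. Its closure contains no line, because $E$ generates $H$.

On a cell every $\ini_\chi f_j$ is constant, and hence so is $\ini_\chi(I)$. Therefore $\Trop_R(I)$ is a union of cells. By Lemma \ref{lem:witness} it is also the union of their closures. Each cell is open in a subspace defined over $\Q$, so its $\Q$-valued characters are dense in it. A nonzero $\Q$-valued character of $H$ has infinite cyclic image.
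\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The BNSR invariants}
Let $C=C_*(\widetilde X;\Z)$ be the cellular chain complex of the universal cover, with boundary maps $\partial_i\colon C_i\to C_{i-1}$. Each $C_i$ is a free left $\Z G$-module of finite rank $c_i$. For a nonzero $\chi\in\Hom(G;\R)$, let
\[
\Lambda=\Z\{g\in G\mid\chi(g)\geqslant0\},\qquad \Lambda^+=\Z\{g\in G\mid\chi(g)>0\}.
\]
Thus $\Lambda$ is a subring of $\Z G$, and $\Lambda^+$ is a two-sided ideal of $\Lambda$.

\begin{definition}[\cite{FGS}]\label{def:sigma}
The ray of $\chi$ lies in $\Sigma^k(X;\Z)$ if there are a non-negatively graded complex $P$ of finitely generated projective $\Lambda$-modules and a $\Lambda$-linear chain map $u\colon P\to C$ such that $H_i(u)$ is bijective for $i<k$ and surjective for $i=k$.
\end{definition}

\begin{proposition}\label{prop:homotopy}
Let $\chi\in\Sigma^k(X;\Z)$. For $0\leqslant i\leqslant k$ there are $\Z G$-bases $B_i$ of $C_i$ and $\Z G$-linear maps $s_i\colon C_i\to C_{i+1}$ such that, with $s_{-1}=0$,
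\begin{equation}\label{eq:homotopy}
(\partial_{i+1}s_i+s_{i-1}\partial_i)(b)\in b+\Lambda^+B_i\qquad\text{for all }b\in B_i .
\end{equation}
\end{proposition}

\begin{proof}
Take $u\colon P\to C$ as in Definition \ref{def:sigma}, and fix $t\in G$ with $\chi(t)>0$. If $B$ is a basis of $C_i$, then so is $t^{-N}B$, and any given finite subset of $C_i$ lies in $\Lambda^+t^{-N}B$ once $N$ is large. Since each $P_i$ is finitely generated, we can choose bases $B_k,B_{k-1},\dots,B_0$, in this order, so that
\[
u(P_i)\subseteq\Lambda^+B_i\quad(0\leqslant i\leqslant k),\qquad \partial B_{i+1}\subseteq\Lambda B_i\quad(0\leqslant i<k).
\]
The free $\Lambda$-modules $F_i=\Lambda B_i$, $0\leqslant i\leqslant k$, then form a subcomplex $F$ of $C$.

Let $K$ be the mapping cone of $u$, so that $K_i=C_i\oplus P_{i-1}$ and $d(c,p)=(\partial c+u(p),-\partial p)$. The long exact sequence gives $H_i(K)=0$ for $i\leqslant k$. Hence there are $\Lambda$-linear maps $\sigma\colon F_i\to K_{i+1}$ with
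\[
d\sigma(y)+\sigma(\partial y)=(y,0)\qquad(y\in F).
\]
They are constructed by induction on $i$: for $b\in B_i$ the element $(b,0)-\sigma(\partial b)$ is a cycle, and we let $\sigma(b)$ be a chain with this boundary.

Write $\sigma=(s,\alpha)$, where $s\colon F_i\to C_{i+1}$ and $\alpha\colon F_i\to P_i$. For $b\in B_i$, the first coordinate of the last identity reads
\[
\partial s(b)+s(\partial b)=b-u(\alpha(b))\in b+\Lambda^+B_i .
\]
As $B_i$ is a basis of both $F_i$ over $\Lambda$ and $C_i$ over $\Z G$, the map $s$ extends to a $\Z G$-linear map $s_i$ on $C_i$.
\end{proof}

\subsection{Jump ideals}
For $R=\Z$ or a field, the cellular chain complex of the maximal abelian cover of $X$ with coefficients in $R$ is $D=RH\otimes_{\Z G}C$. We continue to write $\partial_i$ for its boundary maps.

\begin{definition}\label{def:jump}
The \emph{jump ideal} $\cJ^i(X;R)\subseteq RH$ is generated by the $c_i\times c_i$ minors of
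\[
\partial_{i+1}\oplus\partial_i\colon D_{i+1}\oplus D_i\longrightarrow D_i\oplus D_{i-1}.
\]
We set $\cJ^{\leqslant k}(X;R)=\bigcap_{i=0}^k\cJ^i(X;R)$.
\end{definition}

These ideals do not depend on the choice of bases. An empty determinant is $1$, as usual.

\begin{lemma}\label{lem:det}
For any $RH$-linear maps $s_i\colon D_i\to D_{i+1}$ and $s_{i-1}\colon D_{i-1}\to D_i$,
\[
\det(\partial_{i+1}s_i+s_{i-1}\partial_i)\in\cJ^i(X;R).
\]
\end{lemma}

\begin{proof}
The matrix of this endomorphism of $D_i$ is the product
\[
\begin{pmatrix}1&s_{i-1}\end{pmatrix}
\begin{pmatrix}\partial_{i+1}&0\\0&\partial_i\end{pmatrix}
\begin{pmatrix}s_i\\1\end{pmatrix}.
\]
By the Cauchy--Binet formula, applied twice, its determinant is an $RH$-linear combination of the $c_i\times c_i$ minors of the middle factor.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\chi\in\Sigma^k(X;\Z)$. Take $B_i$ and $s_i$ from Proposition \ref{prop:homotopy} and pass to $D=\Z H\otimes_{\Z G}C$. For $0\leqslant i\leqslant k$, put
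\[
\delta_i=\det(\partial_{i+1}s_i+s_{i-1}\partial_i\colon D_i\to D_i).
\]
By \eqref{eq:homotopy}, the matrix of this map in the basis $1\otimes B_i$ differs from the identity by a matrix whose entries involve only elements $h\in H$ with $\chi(h)>0$. So $\delta_i\in\cS_\chi$. By Lemma \ref{lem:det}, $\delta_i\in\cJ^i(X;\Z)$. Therefore
\[
\delta_0\delta_1\cdots\delta_k\in\cJ^{\leqslant k}(X;\Z)\cap\cS_\chi ,
\]
and Lemma \ref{lem:witness} gives the first inclusion in \eqref{eq:main}.

The ring map $\Z H\to\kk H$ takes the minors defining $\cJ^i(X;\Z)$ to those defining $\cJ^i(X;\kk)$. For every $\chi$, it therefore takes $\cJ^{\leqslant k}(X;\Z)\cap\cS_\chi$ into $\cJ^{\leqslant k}(X;\kk)\cap\cS_\chi$. Lemma \ref{lem:witness} now gives the second inclusion.

The remaining assertions are Corollary \ref{cor:poly} for $R=\Z$ and $R=\kk$. \qed

\begin{remark}
Let $\rho\colon G\to\mathrm{GL}_r(\Z)$ be a representation, and let $\bar g$ be the class of $g$ in $H$. The ring map $\Z G\to\mathrm{Mat}_r(\Z H)$ given by $g\mapsto\bar g\,\rho(g)$ sends $\Lambda^+$ to matrices whose entries involve only elements $h$ with $\chi(h)>0$. Using it in place of abelianization, and $rc_i$ in place of $c_i$, the same determinants prove the integral twisted bound of Liu and Suciu \cite{LS}.
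\end{remark}

\subsection{Comparison with earlier work}\label{sec:compare}
The proof of the first inclusion in \cite{LL} decomposes the jump ideal into minimal primes \cite{BS81}, and realizes each point of the tropical variety by a valuation \cite[Theorem 8.1]{BG84}. It then applies \cite[Theorem 10.1]{PS10}, which depends on the description of $\Sigma^k(X;\Z)$ by Novikov homology and on a spectral sequence. The proof in \cite{LS} also uses Novikov homology, valued fields and a spectral sequence. Here this chain of results is replaced by Proposition \ref{prop:homotopy} and Lemma \ref{lem:det}. Polyhedrality is quoted in \cite{LL} from the theorem of Bieri and Groves \cite[Corollaries 8.3 and 8.4]{BG84}. Here it is proved, and $\Z$ and all fields are treated together.

The ingredients have the following origins.
\begin{itemize}
\item The criterion of Lemma \ref{lem:witness} appears in \cite[Section 3.2]{LL}. The sets $\cS_\chi$ go back to Bieri and Strebel \cite{BS80}.

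\item Proposition \ref{prop:homotopy} is a form of one direction of the criterion of Bieri and Renz \cite[Theorem C]{BR88}; see \cite[Proposition 4]{FGS} for spaces. In \cite{FGS}, such a homotopy is used to make Novikov homology vanish by summing a geometric series. We take a determinant instead. Related links between Novikov homology and monic Fitting invariants or Alexander polynomials occur in the work of Pajitnov \cite{Paj} and Sikorav \cite{Sik}.

\item Proposition \ref{prop:finite} is a form of the existence of universal Gr\"obner bases, known over fields from \cite{MR88,Wei}. The tree in its proof adapts the ascending chain proof, usually attributed to Logar, that an ideal has finitely many initial ideals \cite[Theorem 1.2]{Stu}. Markwig and Ren \cite[Proposition 2.1]{MRen} use that argument with coefficients in a ring, on the way to constructing a Gr\"obner fan. The Gr\"obner approach to tropical polyhedrality is standard over fields \cite{SS,MS}. In the arrangement above, one division at a leaf gives all that is needed, so neither reduced bases nor the Gr\"obner fan have to be constructed.
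\end{itemize}

\section{An example}\label{sec:example}

\begin{example}
Let $X$ be the presentation complex of $G=\langle a,b\mid aba^{-1}b^{-2}\rangle$, a group also considered in \cite{Suc21,LL}. Then $\Z H=\Z[x^{\pm1}]$, where $x$ is the class of $a$. The complex $D$ has basis elements $v$ in degree $0$, $e_a,e_b$ in degree $1$ and $w$ in degree $2$, with
\[
\partial e_a=(x-1)v,\qquad\partial e_b=0,\qquad\partial w=(x-2)e_b .
\]
Hence $\cJ^{\leqslant1}(X;R)=\langle(x-1)(x-2)\rangle$. Let $\chi(x)=1$, so that $\rS(G)=\{\pm\chi\}$. The maps
\[
s_0(v)=x^{-1}e_a,\qquad s_1(e_a)=0,\qquad s_1(e_b)=x^{-1}w
\]
have determinants $\delta_0=1-x^{-1}$ and $\delta_1=(1-x^{-1})(1-2x^{-1})$. Both lie in $\cS_{-\chi}$, so $-\chi$ is outside the integral tropical variety.

In the direction $\chi$ the initial ideal over $\Z$ is $\langle2\rangle$. No such determinants can exist in this direction, and $\chi\notin\Sigma^1(X;\Z)$. Over any field the initial ideal is the unit ideal in both directions, so here the second inclusion in \eqref{eq:main} is strict.
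\end{example}

\end{document}
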